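\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Elliptic regions of cubic and quartic integrals]
{Elliptic regions of cubic and quartic integrals\\
on the 2-torus via critical points on the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bialy and Mironov proved that a cubic or quartic integral of a
geodesic flow on the 2-torus is reducible on each of its elliptic
regions, unless the metric is flat there. We give a short elementary
proof, common to both degrees. The theory of Semi-Hamiltonian systems,
the computation of genuine nonlinearity and the blow-up analysis are
replaced by one identity on the unit circle bundle and a reflection
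argument. No semi-geodesic coordinates are needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth Riemannian metric on $\T=\mathbb{R}^2/\Gamma$,
written in conformal coordinates $q=(x,y)$:
$$
 ds^2=\Lambda(x,y)(dx^2+dy^2),\qquad H=\frac{p_1^2+p_2^2}{2\Lambda}.
$$
Let $F$ be an integral of its geodesic flow which is a homogeneous
polynomial of degree $n$ in the momenta, with smooth real
coefficients. The metrics with $\Lambda=\Lambda(y)$ have a linear
integral, and the Liouville metrics $\Lambda=\Lambda_1(x)+\Lambda_2(y)$
have a quadratic one. An old question asks whether every polynomial
integral on the torus reduces to integrals of degree at most two; see
\cite{BF} for its history. Kozlov and Denisova \cite{KD} gave a
positive answer when $\Lambda$ is a trigonometric polynomial.

Bialy and Mironov \cite{BM1,BM2} approached the question through a
quasi-linear system on the coefficients of $F$. Its eigenvalues
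correspond to the roots of
$$
 G=p_1F_{p_2}-p_2F_{p_1},
$$
the derivative of $F$ along the rotation of the fibres (we check this
in Section 2). Call a point of $\T$ \emph{elliptic} if at this point
$G$ has $n$ simple roots in $\mathbb{C}P^1$, not all of them real. An
\emph{elliptic region} $\Omega_e$ is a connected component of the open
set of elliptic points. When we use coordinates on $\Omega_e$, we mean
a connected component of its preimage in the plane.

Our purpose is to give a simple proof of the following main results of
\cite{BM2}. In that paper the first alternative of each theorem is
flatness on $\Omega_e$; the proof below gives it on the whole torus.

\begin{theorem}\label{t:3}
Suppose $n=3$. Then $\Lambda$ is constant on $\T$, or else
$$
 F=k_1F_1^3+2k_2HF_1\quad\text{on }\Omega_e,
$$
where $k_1,k_2$ are real constants and $F_1$ is a linear integral on
$\Omega_e$.
\end{theorem}

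\begin{corollary}\label{c:3}
For $n=3$, after a rotation of the coordinates, $\Lambda=\Lambda(y)$
on $\Omega_e$. For a real analytic metric this holds everywhere, and
$p_1$ is an integral on the whole torus.
\end{corollary}

\begin{theorem}\label{t:4}
Suppose $n=4$. Then $\Lambda$ is constant on $\T$, or else
$$
 F=k_1F_2^2+2k_2HF_2+4k_3H^2\quad\text{on }\Omega_e,
$$
where $k_1,k_2,k_3$ are real constants and $F_2$ is a quadratic
integral on $\Omega_e$.
\end{theorem}

\begin{corollary}\label{c:4}
For $n=4$, after a rotation of the coordinates,
$\Lambda=\Lambda_1(x)+\Lambda_2(y)$ on $\Omega_e$. For a real analytic
metric this holds everywhere.
\end{corollary}

The proof has three steps. First, the value of $F$ at the non-real
critical point on the fibre (squared, if $n=3$) is a constant $R$ on
$\Omega_e$. This fact is due to Bialy and Mironov, who derive it from
a maximum principle (\cite{BM2}, see also \cite{BM3}); we use Stokes'
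formula. Second, if $R$ is real, then counting zeros shows that $F$ is
reducible. For $n=4$ the division into cases and this factorization
also come from \cite{BM2}. Third, if $R$ is not real, then the metric
is flat.

The main simplification is in the third step. For $n=4$ the argument
of \cite{BM2} needs global semi-geodesic coordinates, the
Semi-Hamiltonian property established in \cite{BM1}, a computation of
genuine nonlinearity with four separate cases, and the blow-up method
of Lax \cite{L} in the form used in \cite{B1}. We use instead the
identity \eqref{e:key}, evaluated at the extreme points of a single
function. The same argument covers $n=3$, so the separate study of
simple waves and their differential equations also disappears.

\section{Preparations}

On the energy level $S=\{H=1/2\}$ put
$(p_1,p_2)=\sqrt\Lambda\,(\cos\theta,\sin\theta)$. A prime will denote
$\partial_\theta$. Restriction to a fibre of $S$ identifies the real
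homogeneous polynomials of degree $m$ with the space $\cP_m$ of real
trigonometric polynomials in which only the harmonics $e^{ik\theta}$,
$k=m,m-2,\dots,-m$, occur. We allow $\theta$ to be complex, and count
zeros modulo $\pi$ with multiplicities. An element of $\cP_m$ is
$e^{-im\theta}$ times a polynomial of degree at most $m$ in
$e^{2i\theta}$. So a non-zero element has at most $m$ zeros, and
exactly $m$ if its coefficient of $e^{im\theta}$ is not zero. In the
latter case the zeros determine it up to a real factor. Non-real zeros
come in conjugate pairs.

Write $\Lambda=e^{2\varphi}$. The geodesic flow on $S$ is generated by
$$
 X=e^{-\varphi}\bigl(\cos\theta\,\partial_x+\sin\theta\,\partial_y
 +(\varphi_y\cos\theta-\varphi_x\sin\theta)\,\partial_\theta\bigr).
$$
The fields $X$, $Y=[\partial_\theta,X]$ and $\partial_\theta$ form the
standard frame on $S$. They satisfy the structure equations of a
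surface (see for example \cite{GK})
\begin{equation}\label{e:frame}
 [\partial_\theta,X]=Y,\qquad [\partial_\theta,Y]=-X,\qquad
 [X,Y]=K\partial_\theta,
\end{equation}
where $K=-e^{-2\varphi}\Delta\varphi$ is the curvature. Let
$f(q,\theta)$ be the restriction of $F$ to $S$. Then $Xf=0$, and $f'$
is the restriction of $G$.

\begin{lemma}[Kolokoltsov \cite{K}]\label{l:top}
For an integral of any degree $n$ on $\T$, the coefficient of
$e^{in\theta}$ in $f$ equals $c\Lambda^{n/2}$, where $c$ is a complex
constant.
\end{lemma}

\begin{proof}
Call this coefficient $a$, and let $z=x+iy$. The coefficient of
$e^{i(n+1)\theta}$ in $e^\varphi Xf$ is $a_z-n\varphi_za$. Since it
vanishes, $e^{-n\varphi}a$ is antiholomorphic on $\T$, and so is
constant.
\end{proof}

From now on $n=3$ or $4$. If $c=0$, then $f\in\cP_{n-2}$ on every
fibre. Hence $F=2HF_{n-2}$ with $F_{n-2}$ an integral on $\T$, and
Theorems \ref{t:3} and \ref{t:4} hold. \emph{In proving them we
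therefore assume $c\ne0$.}

Then $f'$ has exactly $n$ zeros on every fibre, and they depend
continuously on $q$. At least $n-2$ distinct zeros are real: $f$ has a
maximum and a minimum on the real line, and for $n=4$ these differ
modulo $\pi$, because $f$ is $\pi$-periodic and not constant.
Consequently a point is elliptic exactly when $f'$ has a non-real
zero. The zeros are then all simple: $n-2$ real ones and a pair
$\zeta,\bar\zeta$ with $\im\zeta>0$. By the implicit function theorem
$\zeta:\Omega_e\to\mathbb{C}/\pi\mathbb{Z}$ is smooth. Boundary points
of $\Omega_e$ are not elliptic, so
\begin{equation}\label{e:bdry}
 \im\zeta(q)\to0\quad\text{as }q\to\partial\Omega_e.
\end{equation}

Finally we compare our definition of ellipticity with that of
\cite{BM2}; this is not used in the proofs. There
$F=\sum a_k\xi^{n-k}\eta^k$, where $\xi,\eta$ are the components of
the momentum in an orthonormal frame and $a_{n-1}=g>0$. The matrix $A$
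of the system has $g$ on the subdiagonal, the entries
$d_k=(k+1)a_{k+1}-(n-k+1)a_{k-1}$ in the last column ($0\le k<n$,
$a_{-1}=0$), and zeros elsewhere. Since $A/g$ is a companion matrix,
$$
 \det(gsI-A)=g^{n-1}\Bigl(gs^n-\sum_{k<n}d_ks^k\Bigr)
 =-g^{n-1}(\xi F_\eta-\eta F_\xi)\big|_{(\xi,\eta)=(1,s)}.
$$
As $\xi F_\eta-\eta F_\xi=\pm G$, the elliptic points are those where
the eigenvalues of $A$ are distinct and not all real.

\section{The complex critical value is constant}

Since $f(q,\theta+\pi)=(-1)^nf(q,\theta)$, the formulas
$$
 R(q)=f(q,\zeta(q))^2\quad(n=3),\qquad R(q)=f(q,\zeta(q))\quad(n=4)
$$
define a smooth single-valued function on $\Omega_e$.

\begin{theorem}\label{t:const}
The function $R$ is constant. If it is not real, then $\Omega_e=\T$.
\end{theorem}

\begin{proof}
The equation $Xf=0$ remains true for complex $\theta$. At
$\theta=\zeta$, where $f'=0$, it gives $R_x+\tau R_y=0$ with
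$\tau=\tan\zeta$, $\im\tau>0$. Writing $R=u+iv$ we get
\begin{equation}\label{e:jac}
 u_xv_y-u_yv_x=\im(\overline{R_x}R_y)=(\im\tau)\,|R_y|^2\ge0,
\end{equation}
with equality only where $dR=0$.

Given $\varepsilon>0$, take a smooth function $\chi$ on $\mathbb{R}$
which vanishes on $[-\varepsilon,\varepsilon]$ and has positive
derivative $\dot\chi$ elsewhere. By \eqref{e:bdry}, $v$ tends to zero
at $\partial\Omega_e$. So the form $\chi(v)\,du$ has compact support
in $\Omega_e$, and Stokes' formula gives
$$
 \int_{\Omega_e}\dot\chi(v)\,du\wedge dv=0.
$$
By \eqref{e:jac}, $dR=0$ wherever $|v|>\varepsilon$. As $\varepsilon$
is arbitrary, $d(v^2)=0$ on $\Omega_e$. Thus $v$ is constant, and by
\eqref{e:jac} so is $R$. If $v\ne0$, then $\partial\Omega_e$ must be
empty.
\end{proof}

\section{Theorems \ref{t:3} and \ref{t:4} when $R$ is real}

\begin{theorem}\label{t:real}
If $R$ is real, then on $\Omega_e$
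$$
 F=F_1^3-6\ell^2HF_1\quad(n=3),\qquad F=\pm F_2^2+4RH^2\quad(n=4).
$$
Here $\ell^2$ is a real constant, $F_1$ is a linear integral and $F_2$
is a positive definite quadratic integral.
\end{theorem}

\begin{proof}
Let $n=4$ and $\zeta=\alpha+i\beta$. The function $f-R\in\cP_4$ has
double zeros at $\zeta$ and $\bar\zeta$. Therefore
$$
 f-R=\mu(q)\bigl(\cosh2\beta-\cos2(\theta-\alpha)\bigr)^2,
$$
where $\mu$ is real, smooth and nowhere zero. This means that
$F-4RH^2=\pm F_2^2$ with $F_2$ a positive definite quadratic form, and
$F_2=|F-4RH^2|^{1/2}$ is an integral.

Let $n=3$. Then $R\ne0$, since otherwise $f\in\cP_3$ would have double
zeros at $\zeta$ and $\bar\zeta$. Fix a square root of $R$. It is real
or purely imaginary, so it can be written as $-2\ell^3$ with $\ell^2$
real. The condition $f(q,\zeta)=-2\ell^3$ selects $\zeta$ modulo
$2\pi$, smoothly on $\Omega_e$. The numbers $\cos\zeta$ and
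$\sin\zeta$ are linearly independent over $\mathbb{R}$, so there is a
unique $L\in\cP_1$ with $L(\zeta)=\ell$, and it depends smoothly on
$q$. Now $L^3-3\ell^2L\in\cP_3$ has the same value and the same
derivative at $\zeta$ as $f$. Their difference has double zeros at
$\zeta$ and $\bar\zeta$, and hence
$$
 f=L^3-3\ell^2L.
$$
In the equation $0=Xf=3(L^2-\ell^2)XL$ the factor $L^2-\ell^2$ has
finitely many zeros on each fibre. So $XL=0$, and $L$ is the
restriction of the required integral $F_1$.
\end{proof}

\section{Theorems \ref{t:3} and \ref{t:4} when $R$ is not real}

In this case $\Omega_e=\T$ by Theorem \ref{t:const}. The next
statement completes the proof of Theorems \ref{t:3} and \ref{t:4}.

\begin{theorem}\label{t:flat}
If $R$ is not real, then $\Lambda$ is constant.
\end{theorem}

Let $\Sigma=\{f'=0\}\subset S$ be the set of real critical points on
the fibres. It is compact. All zeros of $f'$ are simple, so $f''\ne0$
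on $\Sigma$.

\begin{lemma}\label{l:third}
The derivative $f'''$ vanishes nowhere on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $f'(\theta_0)=f'''(\theta_0)=0$ on some fibre, with
$\theta_0$ real. The odd part of $t\mapsto f(\theta_0+t)$ has the form
$\gamma_1\sin nt+\gamma_2\sin(n-2)t$. Its first and third derivatives
vanish at $t=0$, which forces $\gamma_1=\gamma_2=0$. So $f$ is even
about $\theta_0$, and
$$
 f(2\theta_0-\bar\theta)=\overline{f(\theta)}
 \quad\text{for all }\theta\in\mathbb{C}.
$$
Then $2\theta_0-\bar\zeta$ is a zero of $f'$ in the upper half-plane,
so it equals $\zeta$ modulo $\pi$. This gives $R=\bar R$, a
contradiction.
\end{proof}

\begin{lemma}\label{l:key}
The differential of $f:S\to\mathbb{R}$ vanishes at every point of
$\Sigma$.
\end{lemma}

\begin{proof}
Since $Xf=f'=0$ on $\Sigma$, we must show that $h=Yf$ vanishes there.
From $Xf=0$ and \eqref{e:frame} we obtain in turn
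$$
 Xf'=-h,\qquad Yf'=h',\qquad Xf''=(Xf')'-Yf'=-2h',\qquad Xh=Kf'.
$$
Consider the vector field $Z=f''X+h\,\partial_\theta$ on $S$. We have
$Zf'=0$, so its flow preserves $\Sigma$. On $\Sigma$ we also have
$Zf''=hf'''-2f''h'$ and $Zh=hh'$, whence
\begin{equation}\label{e:key}
 Z(f''h^2)=f'''h^3\quad\text{on }\Sigma.
\end{equation}
At a point where $f''h^2$ attains its maximum or its minimum over
$\Sigma$, the left side is zero. By Lemma \ref{l:third}, $h=0$ at such
a point. So the maximum and the minimum are both zero, and since
$f''\ne0$, we conclude that $h=0$ on all of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Fix a fibre. The function $f_x\in\cP_n$ vanishes at the real zeros of
$f'$ by Lemma \ref{l:key}. It vanishes at $\zeta$ and $\bar\zeta$ as
well, because $f_x(q,\zeta)$ is the $x$-derivative of $f(q,\zeta(q))$,
which is locally constant by Theorem \ref{t:const}. Hence
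$f_x=\nu f'$ for a real number $\nu$. By Lemma \ref{l:top}, comparison
of the coefficients of $e^{in\theta}$ gives
$$
 \frac{\Lambda_x}{2\Lambda}=i\nu .
$$
The left side is real and the right side is imaginary, so
$\Lambda_x=0$. In the same way $\Lambda_y=0$.
\end{proof}

\section{Proof of the corollaries}

Here we allow $c=0$ again. We may assume that $\Lambda$ is not
constant, so that we have the integral $F_m$, $m=n-2$, constructed in
Section 2 or in Theorem \ref{t:real}. Write its coefficient of
$e^{im\theta}$ as $b\Lambda^{m/2}$. Then $b$ is a non-zero constant on
$\Omega_e$. Indeed, for $c\ne0$ Theorem \ref{t:real} gives $b^3=c$ or
$\pm b^2=c$. For $c=0$ Lemma \ref{l:top} applies to $F_m$, and $b=0$
would give $G\equiv0$, leaving no elliptic points. After rotating the
coordinates and multiplying $F_m$ by a positive constant, we have
$b=1/2$.

\begin{proof}[Proof of Corollary \ref{c:3}]
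Now $F_1=p_1$, so $\Lambda_x=0$ on $\Omega_e$. By Theorem \ref{t:3}
the coefficients of $F$ are then constant on any horizontal interval
in $\Omega_e$, so the ends of the interval are elliptic too. Thus
$\Omega_e$ consists of entire horizontal lines, and
$\Lambda=\Lambda(y)$ on it. In the analytic case the identity
$\Lambda_x=0$ extends to the whole plane.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:4}]
The restriction of $F_2$ to $S$ is $\Lambda\cos2\theta$ plus a
function of $q$. Write it as $2(\Lambda\cos^2\theta-\Lambda_1)$ and
put $\Lambda_2=\Lambda-\Lambda_1$. Its invariance under the flow reads
$(\Lambda_2)_x\cos\theta-(\Lambda_1)_y\sin\theta=0$, that is
$$
 (\Lambda_1)_y=(\Lambda_2)_x=0.
$$
If $c=0$, this holds on the whole plane and we are done. If $c\ne0$,
then $F_2$ is positive definite and vanishes at $\zeta$, so
$\cos^2\zeta=\Lambda_1/\Lambda<0$. On a vertical interval in
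$\Omega_e$ the function $\Lambda_1$ is a negative constant, and so
$\im\zeta$ stays away from zero. By \eqref{e:bdry} the interval cannot
end on $\partial\Omega_e$. Thus $\Omega_e$ lifts to a vertical strip,
possibly the whole plane, on which $\Lambda_1=\Lambda_1(x)$ and
$\Lambda_2=\Lambda_2(y)$. In the analytic case the identity
$\Lambda_{xy}=0$ extends to the whole plane.
\end{proof}

\section{Concluding remarks and questions}

1. Identity \eqref{e:key} is an explicit form of Lax's Riccati
equation, with $f'''\ne0$ in the role of genuine nonlinearity. On
$\Sigma$ the derivative of $\psi=|f''|^{1/2}h$ along $Z/f''$ equals
$\frac12f'''|f''|^{-5/2}\psi^2$. For strictly hyperbolic systems in
conformal coordinates, a Riccati equation was obtained by Bialy
\cite{B2}, who deduced the existence of an integrating factor from the
Semi-Hamiltonian property. Here the factor is simply $|f''|^{1/2}$,
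much as the Egorov metric on a Hurwitz space is expressed by second
derivatives at critical points \cite{D}. The proof of \eqref{e:key}
works for any smooth integral, polynomial or not.

2. Suppose that all roots of $G$ are real and simple everywhere on
$\T$, with $n$ arbitrary. The proofs of Lemma \ref{l:key} and Theorem
\ref{t:flat} still show that the metric is flat if $f'''$ has no zeros
on $\Sigma$. For a linear or quadratic integral, on the other hand,
$f'''$ vanishes identically on $\Sigma$. Can $f'''$ change sign on a
component of $\Sigma$ when $n=3$ or $4$?

\end{document}
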